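\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{PERIODIC FLAGS ON A QUOT SCHEME AND THE DEGREE OF ITS
PL\"UCKER IMAGE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ravi, Rosenthal and Wang proved that the degree of a generalized
Schubert variety in the Pl\"ucker image of a Quot scheme over $\PP^1$
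counts the maximal chains of a poset, and that it is given by the
formula of Vafa and Intriligator. We give a short proof of both
statements. The flag bundle over the Quot scheme of degree $d$ contains
the flag bundle of degree $d-1$, and also resolutions of the
generalized Schubert varieties. A single transversality argument shows
that the classes of all these subvarieties are monomials in the Chern
roots, and both formulas are read off from the monomials. The same
computation proves the Vafa--Intriligator formula in genus zero for
every polynomial in the Chern classes.
\end{abstract}

Let $V$ be a complex vector space of dimension $n=m+p$, with
$m,p\ge1$. A map of degree $q$ from $\PP^1$ to the Grassmannian
$\Grass(m,n)$ of $m$-planes in $V$ amounts to a subbundle of rank $m$
and degree $-q$ of $V_\PP=V\otimes\cO_{\PP^1}$. Admitting all
subsheaves of this rank and degree gives a compact space, the Quot
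scheme $X^q$. Vafa~\cite{va} and Intriligator~\cite{in} predicted that
the intersection numbers of the Chern classes on this space are certain
sums over the critical points of a polynomial~$W$.

The maximal minors of a subsheaf define the generalized Pl\"ucker map
$\kappa$ from $X^q$ to a projective space. Its image $K^q_{m,p}$
contains generalized Schubert varieties $Z_\alpha=Z_i^d$, one for each
$d\le q$ and each Schubert class $\sigma_i$ of the Grassmannian. Their
indices $\alpha=(i;d)$ are partially ordered. The main result of Ravi,
Rosenthal and Wang \cite[Theorems 3.4 and 4.1]{rrw} is that
\begin{align*}
\deg Z_\alpha
&=\#\{\text{maximal totally ordered subsets of }\{\beta\le\alpha\}\}\\
&=\int_{X^d}\sigma_i\,c_1^{\dim Z_\alpha}
 =(-1)^{m(m-1)/2}\sum_{dW=0}\frac{\sigma_i\,c_1^{\dim Z_\alpha}}{h},
\end{align*}
where $h$ is the Hessian determinant of $W$. We prove these equalities
for all $m,p,q$ and $\alpha$, together with the irreducibility and the
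dimension of $Z_\alpha$.

The proof in~\cite{rrw} depends on a cell decomposition, with its
closure relations, of an auxiliary space of polynomial matrices. It
finds intersection multiplicities by a comparison with a larger
Grassmannian, and then checks a recurrence against the sum over
critical points. Sottile and Sturmfels~\cite{ss} later used the degree
in their study of the equations of $K^q_{m,p}$. The Vafa--Intriligator
formula was proved in every genus by Siebert and Tian~\cite{st}, from
the quantum cohomology ring, and by Marian and Oprea~\cite{mo}, by
torus localization. Bertram~\cite{be} extended it to arbitrary Schubert
conditions through a moving lemma on the Quot scheme, and
Buch~\cite{bu} simplified the resulting Schubert calculus, given the
associativity of the quantum product.

The proof below uses none of these tools. We work on the bundle $Y^d$
over $X^d$ of complete flags in the fiber of the subsheaf at $\infty$.
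When a flag is written as a periodic sequence of sheaves, these bundles
are nested:
\[
Y^0\subset Y^1\subset Y^2\subset\cdots .
\]
Schubert conditions on the flag cut out smooth subvarieties whose
classes are monomials in the Chern roots
(Proposition~\ref{monomial}). Some of them resolve the $Z_\alpha$, and
multiplying their monomials by the sum of the roots gives Pieri's
formula. Another one is $Y^{d-1}$, whose class is the $n$th power of a
single root, and this gives the Vafa--Intriligator formula. Beyond
basic intersection theory~\cite{fu} we quote only two standard facts,
stated at the start of Section~1.

The ingredients have earlier sources. Resolving a Schubert condition on
a flag bundle is the method of Kempf and Laksov~\cite{kl}. The closest
work is that of Bertram~\cite{be}, who applies their theorem to the
Quot scheme and relates different degrees by elementary modifications
of sheaves. Such modifications also underlie the operators
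of~\cite{mn,jl}, and periodic sequences of sheaves are a standard way
to write parabolic bundles. Corollary~\ref{shift} divides into $m$
steps the known embedding $X^{d-m}\subset X^d$ of class $c_m^n$
\cite[Theorem~2]{mo}. The rule that results, to antisymmetrize and
reduce exponents modulo $n$, is known in quantum cohomology as the rim
hook rule~\cite{bcf,an}. The varieties $Z_\alpha$, their indexing, and
the passage from Pieri's formula to totally ordered subsets are due
to~\cite{rrw}. The contribution of this paper is to derive the whole
theorem from Proposition~\ref{monomial}.

Section~1 constructs $Y^d$ and its subvarieties $Y_\alpha$. Section~2
shows that $Y_\alpha$ resolves $Z_\alpha$. Section~3 gives the
combinatorial formula for the degree (Theorem~\ref{chains}), and
Section~4 the sum over critical points (Theorem~\ref{degree}).

\section{The space $Y^d$ of periodic flags}

We shall use the following two facts.
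\begin{itemize}
\item[(A)] (\cite{str}) For $d\ge0$ the Quot scheme $X^d$ of subsheaves
$E\subset V_\PP$ of rank $m$ and degree $-d$ is a smooth irreducible
projective variety of dimension $mp+nd$. Its universal subsheaf $\cE$
is a vector bundle on $\PP^1\times X^d$. For $d<0$ the scheme is empty.
\item[(B)] (See~\cite{br}.) Let $\rho:Y\to X$ be the bundle of complete
flags $0=U_0\subset U_1\subset\dots\subset U_m$ in a vector bundle $S$
of rank $m$ on a smooth variety. Put $y_l=-c_1(U_l/U_{l-1})$ and
$\Delta(y)=\prod_{j<k}(y_j-y_k)$. For every polynomial $P$,
\[
\rho_*P(y_1,\dots,y_m)=\frac1{\Delta(y)}\sum_{w\in S_m}\sgn(w)\,
P(y_{w(1)},\dots,y_{w(m)}),
\]
where the symmetric polynomial on the right is evaluated at the Chern
roots of $S^*$.
\end{itemize}

Let $s$ be the coordinate on $\PP^1-\{\infty\}$. All sheaves on $\PP^1$
below are coherent subsheaves of the constant sheaf $V\otimes\C(s)$.
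For such a sheaf $E$, the twist $E(\infty)$ is obtained by multiplying
the stalk at $\infty$ by $s$.

\begin{definition}
A \emph{periodic flag} is an increasing sequence $(E_k)_{k\in\Z}$ of
sheaves of rank $m$ with $E_{k+m}=E_k(\infty)$ and $\deg E_k=k-m$. We
denote by $Y^d$ the set of periodic flags with $E_{m-d}\subset V_\PP$.
\end{definition}

The sheaves of a periodic flag agree away from $\infty$. A point of
$Y^d$ is the same as a point $E=E_{m-d}$ of $X^d$ together with a
complete flag
\[
U_l=E_{l-d}/E_{-d}\qquad(0\le l\le m)
\]
in the fiber $E|_\infty=E/E(-\infty)$. Thus $\rho:Y^d\to X^d$ is the
flag bundle of $\tilde S=\cE|_{\{\infty\}\times X^d}$. For $d\ge0$ it
is smooth, irreducible and projective, and
\begin{equation}\label{dim}
\dim Y^d=mp+nd+\binom m2=nd+\sum_{l=1}^m(n-l).
\end{equation}

The $E_k$ form vector bundles $\cE_k$ on $\PP^1\times Y^d$. Indeed,
$\cE_{l-d}$ is the kernel of the map from $\cE$ onto the bundle
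$\tilde S/U_l$ on the divisor $\{\infty\}\times Y^d$, and the others
are twists of these. Each $\cE_k/\cE_{k-1}$ is a line bundle on this
divisor, which we identify with $Y^d$. Put
\[
x_k=-c_1(\cE_k/\cE_{k-1}),\qquad\text{so that}\qquad
x_{k+m}=x_k,\quad y_l=x_{l-d}.
\]
Since $E_{m-d}\subset E_{m-d+1}$, we have $Y^{d-1}\subset Y^d$. This
inclusion is the morphism defined by the bundles
$\cE_{-d}\subset\dots\subset\cE_{m-d}$ on $\PP^1\times Y^{d-1}$, so it
pulls $x_k$ back to $x_k$.

Fix a basis $e_1,\dots,e_n$ of $V$. For $0\le a\le n$ let $F_a$ be the
span of $e_1,\dots,e_a$, and let $\cF_a\subset V_\PP$ be the sheaf of
sections whose value at $\infty$ lies in $F_a$. Then
$\cF_0=V_\PP(-\infty)$ and $\cF_n=V_\PP$. We extend the notation to all
$a\in\Z$ by $\cF_{a+n}=\cF_a(\infty)$ and $e_{a+n}=se_a$. The stalk of
$\cF_a$ at $\infty$ has the basis $e_{a-n+1},\dots,e_a$.

\begin{definition}\label{ydef}
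For $d\ge0$ and $0\le i_1\le\dots\le i_m\le n$, let $\alpha=(i;d)$ be
the sequence $(\alpha_k)_{k\in\Z}$ with $\alpha_{l-d}=i_l$ for
$1\le l\le m$ and $\alpha_{k+m}=\alpha_k+n$ for all $k$. Put
\[
|\alpha|=\sum_{k=1}^m(\alpha_k-k)=nd+\sum_{l=1}^m(i_l-l),
\]
and let $Y_\alpha\subset Y^d$ be the set of periodic flags with
$E_k\subset\cF_{\alpha_k}$ for all $k$.
\end{definition}

We write $\beta\le\alpha$ if $\beta_k\le\alpha_k$ for all $k$. In that
case $Y_\beta\subset Y_\alpha$ by definition.

\begin{proposition}\label{monomial}
For $\alpha=(i;d)$ as in Definition~\ref{ydef}, the set $Y_\alpha$ is
closed in $Y^d$, and is empty or smooth of pure dimension $|\alpha|$.
Its class is
\[
[Y_\alpha]=y_1^{n-i_1}\cdots y_m^{n-i_m}.
\]
\end{proposition}

\begin{proof}
Let $\phi:E|_\infty\to V$ be induced by the inclusion
$\iota:E\to V_\PP$. The conditions defining $Y_\alpha$ say that
$\phi(U_l)\subset F_{i_l}$ for all $l$. In a basis $u_1,\dots,u_m$
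adapted to the flag they read $\phi(u_l)\in F_{i_l}$. So the linear
maps satisfying them form a subbundle of $\Hom(\tilde S,V)$, and the
quotient bundle $N$ is filtered with graded pieces
$(U_l/U_{l-1})^*\otimes V/F_{i_l}$. Hence $N$ has rank $\sum(n-i_l)$
and top Chern class $\prod y_l^{n-i_l}$, and $\phi$ gives a section of
$N$ with zero set $Y_\alpha$. By~\eqref{dim} it suffices to show that
this section vanishes transversally.

At a zero, keep the abstract bundle $E$ and its flag fixed, and replace
$\iota$ by
\begin{equation}\label{curve}
\iota+t\theta,\qquad \theta\in\Hom(E,V_\PP).
\end{equation}
For $t$ near $0$ this map of sheaves is injective, so we obtain a curve
in $Y^d$. Along it $N$ is trivial, and the section is $t$ times the
class of $\theta(\infty)$. Being a subsheaf of $V_\PP$, the bundle $E$
is a sum of line bundles of degree $\le0$. Therefore $\theta(\infty)$
can be any linear map $E|_\infty\to V$, and the derivative of the
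section is onto.
\end{proof}

\begin{corollary}\label{shift}
The class of $Y^{d-1}$ in $Y^d$ is $x_{1-d}^{\,n}$.
\end{corollary}

\begin{proof}
Take $i=(0,n,\dots,n)$. The condition $E_{1-d}\subset\cF_0$ is
equivalent, after a twist, to $E_{m-d+1}\subset V_\PP$, and it implies
the other conditions. So $Y^{d-1}\to Y_{(i;d)}$ is a bijective morphism
of smooth complex varieties, hence an isomorphism.
\end{proof}

\section{Resolution of the generalized Schubert varieties}

For $E\in X^d$, the line bundle $\wedge^mE$ is generated on
$\PP^1-\{\infty\}$ by a polynomial $z\in(\wedge^mV)[s]$, unique up to a
scalar. This is the vector of maximal minors of $E$. As $\deg E=-d$,
the stalk at $\infty$ is generated by $s^{-d}z$, so $\deg z\le d$.

Fix $q\ge0$, and let $\PP$ be the projective space of polynomials of
degree at most $q$ in $(\wedge^mV)[s]$. For $d\le q$ the Pl\"ucker map
$\kappa:X^d\to\PP$ sends $E$ to $z$. It is the morphism defined by the
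inclusion of $\wedge^m\cE\cong\cO(-d)\boxtimes\wedge^m\tilde S$ in the
trivial bundle with fiber $\wedge^mV$. Hence the hyperplane class $H$
pulls back to $c_1(\tilde S^*)$.

All sheaves of a periodic flag in $Y^d$ have the same $z$. The maps
$Y^d\to X^d\to\PP$ are therefore restrictions of one another, and we
call them $\kappa$ too. On $Y^d$,
\begin{equation}\label{hyper}
\kappa^*H=y_1+\dots+y_m .
\end{equation}

Let $I(m,p)$ be the set of $\alpha=(i;d)$ with $d\ge0$ and
$1\le i_1<\dots<i_m\le n$. These are exactly the strictly increasing
sequences with $\alpha_{k+m}=\alpha_k+n$ and $\alpha_1\ge1$. Each has a
unique such expression, since $1-d$ is the least $k$ with
$\alpha_k\ge1$. Recording only $(\alpha_1,\dots,\alpha_m)$ gives the
poset $I(m,p)$ of~\cite{rrw}. Let $z_\alpha$ be the coefficient in $z$
of
\[
s^d\,e_{i_1}\wedge\dots\wedge e_{i_m}
=\pm\,e_{\alpha_1}\wedge\dots\wedge e_{\alpha_m},
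\]
where the exterior products are taken over $\C(s)$.

\begin{definition}[\cite{rrw}]
Let $K^q_{m,p}=\kappa(X^q)$. For $\alpha=(i;d)\in I(m,p)$ with
$d\le q$, let
\[
Z_\alpha=Z_i^d=\{z\in K^q_{m,p}\mid z_\beta=0\text{ unless }
\beta\le\alpha\},
\]
with its reduced structure. In particular
$K^q_{m,p}=Z_{(p+1,\dots,n;\,q)}$.
\end{definition}

Let $X^d_\circ\subset X^d$ be the open set where
$\phi:E|_\infty\to V$ is injective. The image of $\phi$ defines the
evaluation map $\psi:X^d_\circ\to\Grass(m,n)$. Let $C_i$ be the
Schubert cell of planes with a basis $v_1,\dots,v_m$ such that
$v_l\in F_{i_l}-F_{i_l-1}$. By taking $U_l=\phi^{-1}(F_{i_l})$ we
identify $\psi^{-1}(C_i)$ with the open set
\[
Y^\circ_\alpha=\{\phi(U_l)\not\subset F_{i_l-1}\text{ for all }l\}
\subset Y_\alpha .
\]

\begin{lemma}\label{image}
$\kappa(Y_\alpha)=Z_\alpha$.
\end{lemma}

\begin{proof}
Take a flag in $Y_\alpha\subset Y^q$, with Pl\"ucker vector
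$z\in K^q_{m,p}$. Let $\beta\in I(m,p)$ satisfy $\beta_k>\alpha_k$ for
some $k$, and put $a=\alpha_k$. At $\infty$ the vector $s^{k-m}z$
generates $\wedge^mE_k\subset\wedge^m\cF_a$. So no positive power of
$s$ occurs when it is expanded in the exterior products of
$e_{a-n+1},\dots,e_a$. In this expansion $z_\beta$ is the coefficient
of the monomial
\[
\pm\,s^{k-m}e_{\beta_1}\wedge\dots\wedge e_{\beta_m}
=\pm\,e_{\beta_{k-m+1}}\wedge\dots\wedge e_{\beta_k}.
\]
All subscripts on the right exceed $\beta_k-n>a-n$, and the last one
exceeds $a$. This monomial thus carries a positive power of $s$, and
$z_\beta=0$. Hence $z\in Z_\alpha$.

Conversely, let $z=\kappa(E)\in Z_\alpha$ with $E\in X^q$. Saturating
$E$ in $V_\PP$ at the point $\infty$ does not change $z$, and gives a
sheaf $E'\in X^b_\circ$ with $b\le q$. Let $C_j$ be the cell containing
$\psi(E')$, and put $\beta=(j;b)$. Then $z\in\kappa(Y^\circ_\beta)$.
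The value of $s^{-b}z$ at $\infty$ is the Pl\"ucker vector of
$\psi(E')$, so $z_\beta\ne0$. This forces $\beta\le\alpha$, and so
$Y_\beta\subset Y_\alpha$ and $z\in\kappa(Y_\alpha)$.
\end{proof}

\begin{proposition}\label{resolution}
$Y_\alpha$ is irreducible and $\kappa:Y_\alpha\to Z_\alpha$ is
birational. Hence $Z_\alpha$ is irreducible of dimension $|\alpha|$,
and $\kappa_*[Y_\alpha]=[Z_\alpha]$.
\end{proposition}

\begin{proof}
At any point of $Y_\alpha$, choose $\theta$ in~\eqref{curve} with
$\theta(\infty)u_l=e_{i_l}$ for all $l$. The resulting curve lies in
$Y^\circ_\alpha$ for small $t\ne0$. So $Y^\circ_\alpha$ is dense in
$Y_\alpha$.

The map $\psi$ is $GL(V)$-equivariant, and $GL(V)\to\Grass(m,n)$ has
local sections. Thus $\psi$ is a Zariski locally trivial fibration. Its
fiber is irreducible because $X^d_\circ$ is, and so
$Y^\circ_\alpha=\psi^{-1}(C_i)$ is irreducible.

The subbundles of $V_\PP$ form a $GL(V)$-stable open subset of
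$X^d_\circ$. It contains the subbundle spanned by
$e_1,\dots,e_{m-1},e_m+s^de_n$, so it meets every fiber of $\psi$. A
subbundle is determined by its generic fiber, and hence by $z$.
Therefore $\kappa$ is injective on a nonempty open subset of
$Y_\alpha$. In characteristic zero this makes it birational onto its
image, which is $Z_\alpha$ by Lemma~\ref{image}.
\end{proof}

\section{Pieri's formula and the degree of $Z_\alpha$}

Let $\alpha-\epsilon_k$ be obtained from $\alpha$ by subtracting $1$
from each term whose subscript is congruent to $k$ modulo $m$.

\begin{remark}\label{covers}
The elements covered by $\alpha$ in $I(m,p)$ are those
$\alpha-\epsilon_k$ that lie in $I(m,p)$. To see this, let
$\gamma<\alpha$ in $I(m,p)$ and pick $k$ with $\gamma_k<\alpha_k$. If
$\alpha_{k-1}=\alpha_k-1$, then $\gamma_{k-1}<\alpha_{k-1}$ as well,
and we replace $k$ by $k-1$. This process stops because $m<n$. We then
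have $\gamma\le\alpha-\epsilon_k\in I(m,p)$.
\end{remark}

\begin{proposition}\label{pieri}
$H\cdot[Z_\alpha]=\sum[Z_\beta]$, summed over the $\beta\in I(m,p)$
covered by~$\alpha$.
\end{proposition}

\begin{proof}
Let $\alpha=(i;d)$. Lowering one $i_l$ by $1$ keeps us within the range
of Proposition~\ref{monomial}, and multiplies the monomial by $y_l$.
So~\eqref{hyper} gives
\[
\kappa^*H\cdot[Y_\alpha]=\sum_{k=1}^m[Y_{\alpha-\epsilon_k}]
\]
on $Y^d$. Apply $\kappa_*$. By Proposition~\ref{resolution} and
Remark~\ref{covers}, it remains to show that $\kappa_*[Y_\beta]=0$ when
$\beta=\alpha-\epsilon_k\notin I(m,p)$. Such a $\beta$ has $\beta_1=0$
or $\beta_{k-1}=\beta_k$.

If $\beta_1=0$, then $Y_\beta$ is empty: the sheaf $E_1$ has a nonzero
section because $\chi(E_1)=1$, while $\cF_0$ has none.

If $\beta_{k-1}=\beta_k$, then $m\ge2$, and $E_k/E_{k-2}$ is a
two-dimensional quotient of the fiber $E_k|_\infty$. We may move
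$E_{k-1}$, along with its twists, through the projective line of
sheaves strictly between $E_{k-2}$ and $E_k$. The flag stays in
$Y_\beta$ and $z$ does not change. So all fibers of
$Y_\beta\to\kappa(Y_\beta)$ have positive dimension at every point, and
$\kappa_*[Y_\beta]=0$.
\end{proof}

\begin{theorem}\label{chains}
The poset $I_\alpha=\{\beta\in I(m,p)\mid\beta\le\alpha\}$ has exactly
$\deg Z_\alpha$ maximal totally ordered subsets. For
$\alpha=(p+1,\dots,n;q)$ this number is $\deg K^q_{m,p}$.
\end{theorem}

\begin{proof}
If $|\alpha|=0$, then $Z_\alpha$ and $I_\alpha$ are single points.
Otherwise each of the two numbers is the sum of the corresponding
numbers for the elements covered by $\alpha$. For the degree this is
Proposition~\ref{pieri}; for the subsets, delete $\alpha$. Now use
induction on $|\alpha|$.
\end{proof}

\section{The formula of Vafa and Intriligator}

Let $c_1,\dots,c_m$ be the elementary symmetric functions of
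$y_1,\dots,y_m$. On $X^d$ they stand for the Chern classes of
$\tilde S^*$. These extend the pullbacks under $\psi$ of the standard
generators of the cohomology of $\Grass(m,n)$. So the intersection
product of pullbacks defined in~\cite{rrw} is
\[
\langle R\rangle_d=\int_{X^d}R
\]
for a homogeneous symmetric polynomial $R(y)$ of degree $mp+nd$. The
class of the Schubert variety $\overline{C}_i$ is represented by the
Schur polynomial
\[
\sigma_i=\det[y_j^{\,n-i_l}]\,/\,\Delta(y).
\]
The Landau--Ginzburg potential is
\[
W=\sum_{j=1}^m g(y_j),\qquad g(t)=\frac{t^{n+1}}{n+1}+(-1)^mt .
\]
We regard it as a function of $c_1,\dots,c_m$, and put
$h=\det[\partial^2W/\partial c_j\partial c_k]$.

We first compute the integrals on $Y^d$. They are zero for $d<0$, when
$Y^d$ is empty.

\begin{lemma}\label{integral}
Let $d\in\Z$, and let $P$ be a homogeneous polynomial of degree
$nd+\sum_{l=1}^m(n-l)$. Then
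\[
\int_{Y^d}P(x_1,\dots,x_m)=\frac1{n^m}
\sum_{\zeta_1^n=\dots=\zeta_m^n=1}P(\zeta)\,
\det[\zeta_j^{\,l}]_{1\le j,l\le m}.
\]
\end{lemma}

\begin{proof}
Both sides change sign when two variables of $P$ are exchanged; for the
left side this follows from~(B). We may take
$P=x_1^{a_1}\cdots x_m^{a_m}$, and we use induction on its degree.

If some exponent is at least $n$, we may assume that it belongs to
$x_{1-d}$, the subscript being read modulo $m$. Divide $P$ by
$x_{1-d}^{\,n}$ and replace $d$ by $d-1$. The right side does not
change, and by Corollary~\ref{shift} neither does the left.

Now let all exponents be less than $n$. If two of them agree, both
sides vanish. If they are distinct, then $\sum a_l\le\sum(n-l)$. So
$d\le0$, with equality exactly when $a_j=n-w(j)$ for a permutation $w$.
Expanding the determinant shows that the right side is $\sgn(w)$ in
that case and $0$ otherwise. The same holds for the left side, since
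$x_1^{n-1}\cdots x_m^{n-m}$ is the class of the point
$Y_{(1,\dots,m;0)}$ in $Y^0$.
\end{proof}

The next lemma is the usual translation between roots of unity and
critical points (compare \cite[Section~4]{rrw}).

\begin{lemma}\label{critical}
The critical points of $W$ correspond to the sets $\{y_1,\dots,y_m\}$
of $m$ distinct roots of $t^n+(-1)^m$. At such a point
$1/h=n^{-m}\,y_1\cdots y_m\,\Delta(y)^2$.
\end{lemma}

\begin{proof}
Up to sign, the $c_l$ are the coefficients of $f(t)=\prod(t-y_j)$. Let
$\operatorname{Res}$ denote the sum of all finite residues, so that
$W=\operatorname{Res}(gf'/f)$. If $f$ varies in the direction of a
polynomial $u$ of degree less than $m$, the derivative of $W$ is
\[
\operatorname{Res}\bigl(g\,(u/f)'\bigr)=-\operatorname{Res}(g'u/f).
\]
This is zero for all $u$ if $f$ divides $g'=t^n+(-1)^m$. If instead the
remainder is nonzero of degree $k$, it is not zero for $u=t^{m-1-k}$.
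This proves the first claim.

The Jacobian of $y\mapsto c$ is $\pm\Delta(y)$. At a critical point the
chain rule therefore gives $h\,\Delta(y)^2=\prod ny_j^{n-1}$. This
equals $n^m/(y_1\cdots y_m)$, since $\prod y_j^n=(-1)^{m(m-1)}=1$.
\end{proof}

\begin{theorem}\label{vi}
For every $d\ge0$ and every homogeneous symmetric polynomial $R$ of
degree $mp+nd$,
\[
\langle R\rangle_d
=\frac{(-1)^{m(m-1)/2}}{n^m}\sum_{\{y_1,\dots,y_m\}}
y_1\cdots y_m\,\Delta(y)^2R(y)
=(-1)^{m(m-1)/2}\sum_{dW=0}\frac Rh ,
\]
where the middle sum is over the sets of $m$ distinct roots of
$t^n+(-1)^m$.
\end{theorem}

\begin{proof}
By~(B) we have $m!\,\langle R\rangle_d=\int_{Y^d}R\,\Delta(y)$. As
$y_l=x_{l-d}$, we also have $\Delta(y)=(-1)^{(m-1)d}\Delta(x)$. Apply
Lemma~\ref{integral} to $R\Delta$, using
$\det[\zeta_j^{\,l}]=(-1)^{m(m-1)/2}\zeta_1\cdots\zeta_m\Delta(\zeta)$.
We get
\[
\langle R\rangle_d=(-1)^{(m-1)d}\,\frac{(-1)^{m(m-1)/2}}{n^m}
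\sum_{\{\zeta_1,\dots,\zeta_m\}}
\zeta_1\cdots\zeta_m\,\Delta(\zeta)^2R(\zeta),
\]
summed over the sets of $m$ distinct $n$th roots of unity. The summand
is homogeneous of degree $n(m+d)$. Replacing each $\zeta_j$ by
$\eta\zeta_j$, where $\eta^n=(-1)^{m-1}$, thus multiplies it by
$(-1)^{(m-1)d}$. This gives the first equality, and
Lemma~\ref{critical} gives the second.
\end{proof}

\begin{theorem}\label{degree}
For $\alpha=(i;d)\in I(m,p)$ with $d\le q$,
\[
\deg Z_i^d=\langle\sigma_i\,c_1^{|\alpha|}\rangle_d
=(-1)^{m(m-1)/2}\sum_{dW=0}\frac{\sigma_i\,c_1^{|\alpha|}}{h}.
\]
In particular,
\[
\deg K^q_{m,p}=(-1)^{m(m-1)/2}\sum_{dW=0}\frac{c_1^{mp+nq}}{h}.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{resolution} and~\eqref{hyper}, the degree is
$\int_{Y^d}[Y_\alpha]\,c_1^{|\alpha|}$. By
Proposition~\ref{monomial} and~(B), $\rho_*[Y_\alpha]=\sigma_i$. Now
apply Theorem~\ref{vi}. For $i=(p+1,\dots,n)$ one has $\sigma_i=1$.
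\end{proof}

\begin{remark}
For $R=\sigma_ic_1^{|\alpha|}$, the middle expression in
Theorem~\ref{vi} is the formula of \cite[Theorem~4.2]{rrw}. In the
arXiv version of that statement, $nq$ should read $nd$ in the first
display, and $m(m+1)/2$ should read $m(m-1)/2$ in the second. The Chern
classes there must be read as those of the dual of the tautological
subbundle, so that $c_1$ is the hyperplane class.
\end{remark}

\end{document}
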